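\documentclass[a4paper]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage[a4paper,hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\IGr}{\mathrm{IGr}}
\newcommand{\IFl}{\mathrm{IFl}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Sy}{\mathrm{S}}
\newcommand{\YD}{\mathrm{Y}}
\newcommand{\tV}{\tilde{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Hom}{Hom}
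\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Derived categories of isotropic Grassmannians\\ via Lagrangian quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for every~\(j \le k\), the Schur functors with at most~\(j\) columns of the tautological quotient bundle
on the symplectic Grassmannian~\(\IGr(k,2n)\) generate an admissible subcategory of the derived category.
We decompose it into~\(\lfloor j/2 \rfloor + 1\) components, each with an explicit strong exceptional collection of vector bundles.
Up to duality, this subcategory is generated by the image of the Fourier--Mukai transform from~\(\IGr(j,2n)\),
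and for~\(j = k\) it is the whole derived category.
The proof realizes~\(\IGr(k,2n)\) as a quotient of an open subset of a Lagrangian Grassmannian by~\(\Sp_{2n-2k}\)
and uses a family of Clifford modules in place of staircase complexes.
\end{abstract}

\section{Introduction}

By the theorems of Beilinson~\cite{Bei} and Kapranov~\cite{Kap84}, the derived category of a Grassmannian~\(\Gr(k,V)\)
has a full exceptional collection formed by Schur functors of the tautological quotient bundle~\(\cQ\).
If~\(V\) is symplectic of dimension~\(2n\), the restrictions of these bundles to the isotropic Grassmannian~\(\IGr(k,V)\)
still generate the derived category, up to direct summands.
For~\(k \ge 2\), however, there are too many of them and they are no longer semiorthogonal.
One would like to understand the relations between them and the subcategories they generate.

Full exceptional collections on~\(\IGr(k,2n)\) were found by other means.
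Kuznetsov~\cite{lines} treated the case~\(k = 2\).
Kuznetsov and Polishchuk~\cite{KP} constructed a collection of the expected length for every~\(k\), divided into~\(k+1\) blocks,
and Fonarev~\cite{Fon} proved its fullness for~\(k = n\).
Novikov~\cite{Nov} then used the Fourier--Mukai transform from~\(\IGr(2,2n)\) to~\(\IGr(k,2n)\) to construct secondary staircase complexes.
These relate Schur functors of the dual tautological subbundle with at most two rows to the symplectic bundle on~\(\IGr(k,2n)\).
With the help of more general complexes of this kind, Guseva and Novikov~\cite{GN} showed
that the Kuznetsov--Polishchuk collection is full and consists of vector bundles for all~\(k\) and~\(n\).
Independently, Samokhin and van der Kallen~\cite{SvdK} constructed full exceptional collections of complexes on all generalized flag varieties.

In this paper we describe the subcategory generated by the image of the Fourier--Mukai transform from~\(\IGr(j,2n)\) for every~\(j \le k\).
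The complexes of~\cite{Nov} are relations in this subcategory for~\(j = 2\),
while the case~\(j = k\) gives a new decomposition of the whole derived category.

Let~\(1 \le k \le n\) and~\(X = \IGr(k,V)\). We write~\(\cU\) for the tautological subbundle and set
\begin{equation*}
\cQ \coloneqq V/\cU, \qquad \cS \coloneqq \cU^\perp/\cU, \qquad \cO(1) \coloneqq \det\cQ, \qquad r \coloneqq 2n + 1 - k.
\end{equation*}
Let~\(\YD_{h,w}\) be the set of Young diagrams with at most~\(h\) rows and at most~\(w\) columns, and let~\(\lambda'\) be the transpose of a diagram~\(\lambda\).
We denote the Schur functors by~\(\Sigma^\lambda\) and the symplectic Schur functors by~\(\Sigma^\mu_\Sp\).
The categories we study are
\begin{equation*}
\cW_j \coloneqq \big\langle \Sigma^\lambda\cQ \mid \lambda_1 \le j \big\rangle \subset \Db(X), \qquad 0 \le j \le k.
\end{equation*}

The exceptional bundles come from a family of Clifford modules.
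Given a finite-dimensional vector space~\(A\), let~\(\Cl_A\) be the algebra over~\(\Sy^\bullet(\wedge^2 A)\) generated by~\(V \otimes A\), with the relations
\begin{equation}
\label{eq:clifford}
(v \otimes a)(v' \otimes a') + (v' \otimes a')(v \otimes a) = \omega(v,v')\, a \wedge a',
\end{equation}
where~\(\omega\) is the symplectic form. For a diagram~\(\lambda\) with~\(\lambda_1 \le \dim A\) we put
\begin{equation}
\label{eq:def-ce}
\cM_A \coloneqq (\Cl_A \otimes \cO) \big/ (\Cl_A \otimes \cO)\cdot(\cU \otimes A),
\qquad
\cE^\lambda \coloneqq \Hom_{\GL(A)}(\Sigma^{\lambda'}A, \cM_A).
\end{equation}
Then~\(\cE^\lambda\) is an \(\Sp(V)\)-equivariant vector bundle independent of~\(A\).
It is an iterated extension of~\(\Sigma^\lambda\cQ\) by Schur functors with smaller diagrams, see Lemma~\ref{lem:filtration}.

\begin{theorem}
\label{thm:main}
Let~\(0 \le j \le k\). For an integer~\(0 \le t \le j/2\) let~\(\cA_{j,t} \subset \Db(X)\) be the subcategory generated by the bundles
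\begin{equation}
\label{eq:range}
\Sigma^\lambda\cQ \otimes \Sigma^\mu_\Sp\cS(t), \qquad \lambda \in \YD_{r-j+2t,\,j-2t}, \quad \mu \in \YD_{n-k,\,t}.
\end{equation}
\begin{enumerate}[label=\textup{(\roman*)}]
\item
The bundles~\(\cE^\lambda \otimes \Sigma^\mu_\Sp\cS(t)\), with~\(\lambda\) and~\(\mu\) as in~\eqref{eq:range},
taken in any order with non-decreasing~\(|\lambda|\), form a full strong exceptional collection in~\(\cA_{j,t}\).
\item
The subcategory~\(\cW_j\) is admissible and has a semiorthogonal decomposition
\begin{equation*}
\cW_j = \big\langle \cA_{j,0}, \cA_{j,1}, \dots, \cA_{j,\lfloor j/2 \rfloor} \big\rangle.
\end{equation*}
\item
We have~\(\cW_k = \Db(X)\).
\end{enumerate}
\end{theorem}

All morphisms between these bundles can be computed on a single Lagrangian Grassmannian, which depends only on~\(r\).
Let~\(W\) be a symplectic vector space of dimension~\(2n - 2k\), and let~\(Y = \IGr(r-1, V \oplus W)\).
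The formulas~\eqref{eq:def-ce} define bundles~\(\cE^\lambda\) on~\(Y\) as well.

\begin{theorem}
\label{thm:ext}
Let~\((t,\lambda,\mu)\) and~\((u,\kappa,\nu)\) be two triples as in~\eqref{eq:range}, for the same~\(j \le k\). Then
\begin{equation*}
\Ext^\bullet_X\big(\cE^\lambda \otimes \Sigma^\mu_\Sp\cS(t),\, \cE^\kappa \otimes \Sigma^\nu_\Sp\cS(u)\big)
\cong
\Big(\Ext^\bullet_Y\big(\cE^\lambda(t), \cE^\kappa(u)\big) \otimes \Hom(\Sigma^\mu_\Sp W, \Sigma^\nu_\Sp W)\Big)^{\Sp(W)}.
\end{equation*}
\end{theorem}

Let~\(\Phi_{j,k} \colon \Db(\IGr(j,V)) \to \Db(X)\) be the pullback to~\(\IFl(j,k;V)\) followed by the pushforward.

\begin{corollary}
\label{cor:fm}
For~\(0 \le j \le k\) the image of~\(\Phi_{j,k}\) generates the dual of~\(\cW_j\).
This subcategory is admissible and has a full exceptional collection of equivariant vector bundles of length
\begin{equation*}
\sum_{0 \le t \le j/2} \binom{r}{j-2t}\binom{n-k+t}{t}.
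\end{equation*}
\end{corollary}

The existence of some full exceptional collection of vector bundles on~\(X\), which follows from the case~\(j = k\), is the theorem of~\cite{GN}.
Our contribution is the description of the categories~\(\cW_j\), the reduction to the Lagrangian case,
and a short proof of fullness that uses neither~\cite{Fon} nor~\cite{GN}.
We do not settle the conjecture of~\cite{KP} for the exceptional groups,
and our collections are not the minimal Lefschetz collections sought in~\cite{Nov}.

We first work on a Lagrangian Grassmannian.
The key step is Proposition~\ref{prop:tall}: if~\(\lambda\) has too many rows,
then~\(\cE^\lambda\) is generated by the fiber of~\(\cM_A\) at a skew form of rank two.
Up to a twist, this fiber involves only diagrams with two fewer columns.
For the remaining diagrams we compute the \(\Ext\) groups in Proposition~\ref{prop:ext}.
The rectangles that occur there are exceptional blocks in the sense of~\cite{KP},
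and the exceptional bundles attached to them were studied in~\cite{KP,Fon};
we include a direct argument based on~\eqref{eq:def-ce}.
Graded Clifford algebras were used for quadrics and their families in~\cite{Kap88,Kuz}.

In Section~\ref{sec:general} we identify~\(X\) with the quotient of an open subset of~\(Y\) by~\(\Sp(W)\) and compare cohomology on~\(X\) and~\(Y\).
The comparison, Lemma~\ref{lem:quantization}, is an instance of the quantization theorem of Teleman~\cite{Tel},
used here as in the theory of windows~\cite{HL}.
Both theorems follow from it and from the two propositions. Corollary~\ref{cor:fm} is proved in Section~\ref{sec:fm}.

\subsection*{Notation and conventions}

The base field~\(\Bbbk\) is algebraically closed and has characteristic zero. Pushforwards are derived.
The subcategory \emph{generated} by a set of objects is the smallest triangulated subcategory that contains them and is closed under direct summands.
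An exceptional collection generates an admissible subcategory, and no summands are needed in that case.
The notation~\(\wedge^\bullet\) means the direct sum of all exterior powers, placed in degree zero.

We use the following two parts of the Borel--Bott--Weil theorem, see~\cite[Chapter~4]{Wey}.
Let~\(\alpha\) be a dominant weight of~\(\GL_h\) and let~\(\rho = (m,m-1,\dots,1)\).
The bundle~\(\Sigma^\alpha\cU^\vee\) on~\(\IGr(h,2m)\) is acyclic
if~\((\alpha,0,\dots,0) + \rho\) has a zero entry or two entries with the same absolute value.
If~\(\alpha_h \ge 0\), its cohomology is the irreducible representation of~\(\Sp_{2m}\) with highest weight~\(\alpha\), in degree zero.
We also use a consequence of the Littlewood--Richardson rule: for Young diagrams~\(\kappa\) and~\(\lambda\),
\begin{equation}
\label{eq:lr}
\Sigma^\alpha \subset \Sigma^\kappa \otimes (\Sigma^\lambda)^\vee
\quad\Longrightarrow\quad
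\kappa_i - \lambda_1 \le \alpha_i \le \kappa_i \quad \text{for all~\(i\)}.
\end{equation}

\section{Lagrangian Grassmannians}
\label{sec:lagrangian}

Throughout this section~\(A\) has a basis~\(a_1,\dots,a_w\).
We write~\(R \coloneqq \Sy^\bullet(\wedge^2A)\) and denote by~\(R_+\) the ideal generated by~\(\wedge^2A\).

\subsection{Vector bundles~\texorpdfstring{\(\cE^\lambda\)}{E lambda}}

We begin with properties of~\eqref{eq:def-ce} that hold on any isotropic Grassmannian.
Locally, extend a basis of~\(\cU \otimes A\) to a basis of~\(V \otimes A \otimes \cO\), and order it so that the elements of~\(\cU \otimes A\) come last.
The ordered square-free monomials form an \(R \otimes \cO\)-basis of~\(\Cl_A \otimes \cO\).
As~\(\cU\) is isotropic, the elements of~\(\cU \otimes A\) anticommute,
so the left ideal in~\eqref{eq:def-ce} is spanned by the monomials that involve at least one of them.
Hence~\(\cM_A\) is a locally free \(R \otimes \cO\)-module of finite rank, and
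\begin{equation}
\label{eq:mod-r}
\cM_A / R_+\cM_A \cong \wedge^\bullet(\cQ \otimes A) \cong \bigoplus_\kappa \Sigma^\kappa\cQ \otimes \Sigma^{\kappa'}A.
\end{equation}
The sheaf~\(\cM_A\) is graded by the degree in~\(A\).
Its graded components are vector bundles with a polynomial action of~\(\GL(A)\), so
\begin{equation}
\label{eq:isotypic}
\cM_A \cong \bigoplus_{\lambda_1 \le w} \cE^\lambda \otimes \Sigma^{\lambda'}A.
\end{equation}
The bundle~\(\cE^\lambda\) is the sheaf of highest weight vectors of weight~\(\lambda'\) in~\(\cM_A\).
These involve only~\(a_1,\dots,a_{\lambda_1}\), and therefore~\(\cE^\lambda\) does not depend on~\(w \ge \lambda_1\).
Note that~\(\cE^\varnothing = \cO\), and that~\(\cE^\lambda\) may be nonzero even when~\(\Sigma^\lambda\cQ = 0\).

\begin{lemma}
\label{lem:filtration}
There is an equivariant surjection~\(\cE^\lambda \to \Sigma^\lambda\cQ\)
whose kernel has an equivariant filtration with factors~\(\Sigma^\kappa\cQ\), \(\kappa \subsetneq \lambda\).
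In particular, as~\(\lambda\) runs through a set~\(\YD_{h,w}\),
the bundles~\(\cE^\lambda\) and the bundles~\(\Sigma^\lambda\cQ\) generate the same subcategory.
\end{lemma}

\begin{proof}
By~\eqref{eq:mod-r}, the factors of the \(R_+\)-adic filtration of~\(\cM_A\) are
\begin{equation*}
\bigoplus_\kappa \Sigma^\kappa\cQ \otimes \Sigma^{\kappa'}A \otimes \Sy^p(\wedge^2A), \qquad p \ge 0.
\end{equation*}
The representation~\(\Sigma^{\lambda'}A\) can occur in~\(\Sigma^{\kappa'}A \otimes \Sy^p(\wedge^2A)\)
only if~\(\kappa \subset \lambda\) and~\(|\kappa| = |\lambda| - 2p\).
For~\(p = 0\) and~\(\kappa = \lambda\) it occurs once. The last claim follows by induction on~\(|\lambda|\).
\end{proof}

For the rest of the section~\(\tV\) is a symplectic space of dimension~\(2m \ge 0\), and
\begin{equation*}
G \coloneqq \Sp(\tV), \qquad Y \coloneqq \IGr(m,\tV).
\end{equation*}
We denote the tautological subbundle on~\(Y\) by~\(\cL\), so that~\(\cQ \cong \cL^\vee\).

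A homomorphism from~\(R\) to a commutative \(\Bbbk\)-algebra~\(B\) is the same as a skew form on the \(B\)-module~\(A \otimes B\).
The sheaf~\(\cM_A \otimes_R B\) is given by~\eqref{eq:clifford} and~\eqref{eq:def-ce}, with this form in place of~\(a \wedge a'\).
As a \(G\)-equivariant sheaf it thus depends only on the isomorphism class of the form.
For~\(B = \Bbbk\) and~\(\beta \in \wedge^2A^\vee\) we denote it by~\(\cM_\beta\).

\begin{lemma}
\label{lem:fiber}
If~\(\beta\) has rank~\(2\), there is a \(G\)-equivariant isomorphism
\begin{equation}
\label{eq:fiber}
\cM_\beta \cong \wedge^\bullet\tV \otimes (\wedge^\bullet\cQ)^{\otimes(w-2)}(1).
\end{equation}
\end{lemma}

\begin{proof}
The construction of~\(\cM_\beta\) takes orthogonal direct sums of skew forms to tensor products,
and it takes a line with the zero form to~\(\wedge^\bullet\cQ\).
So we may assume that~\(w = 2\) and~\(\beta(a_1,a_2) = 1\).

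Let~\(v \otimes a_1\) act on~\(\wedge^\bullet\tV\) by the wedge product with~\(v\),
and let~\(v \otimes a_2\) act by the contraction with~\(\omega(-,v)\).
This is the spinor representation, and it identifies the Clifford algebra with~\(\End(\wedge^\bullet\tV)\).
Since~\(\cL\) is Lagrangian, the line subbundle~\(\cO(-1) \cong \wedge^m\cL \subset \wedge^\bullet\tV \otimes \cO\) is annihilated by~\(\cL \otimes A\).
We get an equivariant surjection~\(\cM_\beta(-1) \to \wedge^\bullet\tV \otimes \cO\).
Both bundles have rank~\(2^{2m}\), so it is an isomorphism.
\end{proof}

\subsection{Diagrams with many rows}

The next proposition supplies all the relations needed for fullness.
It is essential for Section~\ref{sec:general} that it holds in the equivariant derived category~\(\Db_G(Y)\).

\begin{proposition}
\label{prop:tall}
Let~\(w \ge 1\), and let~\(\lambda\) be a diagram with at most~\(w\) columns and at least~\(m + 2 - w\) rows.
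If~\(w = 1\), then~\(\cE^\lambda = 0\).
If~\(w \ge 2\), then~\(\cE^\lambda\) lies in the subcategory of~\(\Db_G(Y)\) generated by the bundle~\eqref{eq:fiber}.
\end{proposition}

\begin{proof}
For~\(w = 1\) we have~\(\cM_A = \wedge^\bullet\cQ\), and the claim holds because~\(\cQ\) has rank~\(m\).
Assume~\(w \ge 2\) and denote the subcategory in question by~\(\mathcal{J}\).

Grade~\(\cM_A\) by the weights~\(\gamma \in \mathbb{Z}^w\) of the diagonal torus of~\(\GL(A)\).
By~\eqref{eq:isotypic}, the bundle~\(\cE^\lambda\) is a direct summand of the component of weight~\(\lambda'\),
and~\(\lambda'_1 \ge m + 2 - w\).
Let~\(I \subset R\) be the ideal generated by the elements~\(a_i \wedge a_l\) with~\(i,l \ge 2\), and set
\begin{equation*}
x_i \coloneqq a_1 \wedge a_i, \qquad
\bar R \coloneqq R/I = \Bbbk[x_2,\dots,x_w], \qquad
\bar\cM \coloneqq \cM_A/I\cM_A.
\end{equation*}
Each factor of the \(I\)-adic filtration of~\(\cM_A\) is a direct sum of copies of~\(\bar\cM\),
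with the grading shifted by vectors whose first coordinate is zero.
This filtration is finite on every weight component.
It is therefore enough to show that~\(\bar\cM_\gamma \in \mathcal{J}\) whenever~\(\gamma_1 \ge m + 2 - w\).

Consider the \(G\)-equivariant \v{C}ech complex
\begin{equation}
\label{eq:cech}
0 \to \bar\cM \to \bigoplus_i \bar\cM[x_i^{-1}] \to \bigoplus_{i < l} \bar\cM[x_i^{-1},x_l^{-1}] \to \dots \to \bar\cM[x_2^{-1},\dots,x_w^{-1}] \to 0.
\end{equation}
Locally on~\(Y\), the \(\bar R \otimes \cO\)-module~\(\bar\cM\) is free on homogeneous generators.
By~\eqref{eq:mod-r}, the weight of each generator has first coordinate at most~\(m\).
So~\eqref{eq:cech} has cohomology only in the last term,
and this cohomology is spanned by the generators multiplied by monomials in~\(x_2,\dots,x_w\) with all exponents negative.
The weights of these products have first coordinate at most~\(m - (w-1)\).
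Hence the component of~\eqref{eq:cech} of weight~\(\gamma\) is exact.

It remains to see that its other terms belong to~\(\mathcal{J}\).
Let~\(B\) be the localization of~\(\bar R\) at a nonempty set of variables, and let~\(x_i\) be one of them.
In the basis
\begin{equation*}
a_1, \qquad x_i^{-1}a_i, \qquad a_l - x_l x_i^{-1}a_i \quad (l \ne 1,i)
\end{equation*}
of~\(A \otimes B\), the skew form defined by~\(R \to B\) becomes a constant form~\(\beta\) of rank~\(2\).
Thus~\(\bar\cM \otimes_{\bar R} B \cong \cM_\beta \otimes_\Bbbk B\) as \(G\)-equivariant quasi-coherent sheaves.
The component of weight~\(\gamma\) is an equivariant direct summand of this sheaf.
It is coherent, because the weights of~\(x_2,\dots,x_w\) are linearly independent.
So it is a direct summand of a finite direct sum of copies of~\(\cM_\beta\), and it lies in~\(\mathcal{J}\) by Lemma~\ref{lem:fiber}.
\end{proof}

\subsection{Computation of the~\texorpdfstring{\(\Ext\)}{Ext} groups}

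\begin{lemma}
\label{lem:acyclic}
Let~\(1 \le c \le m\).
If the last~\(c\) entries of a dominant weight~\(\alpha\) of~\(\GL_m\) lie in~\([-c,-1]\), then the bundle~\(\Sigma^\alpha\cQ\) on~\(Y\) is acyclic.
\end{lemma}

\begin{proof}
The last~\(c\) entries of~\(\alpha + \rho\) have absolute values at most~\(c - 1\). These values cannot be nonzero and pairwise distinct.
\end{proof}

\begin{corollary}
\label{cor:acyclic}
If~\(\lambda\) is a nonempty diagram with at most~\(m + 1\) columns, then the bundle~\((\cE^\lambda)^\vee\) on~\(Y\) is acyclic.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:tall} with~\(w = m + 1\). For~\(m = 0\) it gives~\(\cE^\lambda = 0\).
For~\(m \ge 1\) the dual of the bundle~\eqref{eq:fiber} is a sum of bundles~\(\Sigma^\alpha\cQ\) with all entries of~\(\alpha\) in~\([-m,-1]\),
so it is acyclic by Lemma~\ref{lem:acyclic}.
\end{proof}

Below~\(c^\kappa_{\lambda\alpha}\) denotes the Littlewood--Richardson coefficient.

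\begin{proposition}
\label{prop:ext}
Let~\(0 \le w \le m\), \(h = m + 1 - w\), and~\(\kappa \in \YD_{h,w}\).
\begin{enumerate}[label=\textup{(\alph*)}]
\item
For~\(\lambda \in \YD_{h,w}\) the space~\(\Ext^\bullet_Y(\cE^\lambda,\Sigma^\kappa\cQ)\) is concentrated in degree zero, and
\begin{equation*}
\Hom_Y(\cE^\lambda,\Sigma^\kappa\cQ) \cong \bigoplus_\alpha \big(\Sigma^\alpha_\Sp\tV\big)^{\oplus c^\kappa_{\lambda\alpha}}.
\end{equation*}
Consequently, \(\Ext^\bullet_Y(\cE^\lambda,\cE^\kappa)\) is concentrated in degree zero,
vanishes unless~\(\lambda \subset \kappa\), and equals~\(\Bbbk\) for~\(\lambda = \kappa\).
\item
If~\(1 \le \tau \le w/2\) and~\(\lambda_1 \le w - 2\tau\), then~\(\Ext^\bullet_Y(\cE^\lambda(\tau),\cE^\kappa) = 0\).
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For~\(w = 0\) the claim is that~\(\cO\) is exceptional. Let~\(w \ge 1\), so that~\(1 \le h \le m\), and consider the projections
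\begin{equation*}
Y \xleftarrow{\ \pi\ } \IFl(h,m;\tV) \xrightarrow{\ p\ } \IGr(h,\tV).
\end{equation*}
Let~\(\cU_h\) be the tautological bundle of rank~\(h\).
Since~\(\kappa\) has at most~\(h\) rows, we have~\(\Sigma^\kappa\cQ \cong \pi_*p^*\Sigma^\kappa\cU_h^\vee\), and hence
\begin{equation}
\label{eq:push}
\Ext^\bullet_Y(\cE^\lambda,\Sigma^\kappa\cQ) \cong H^\bullet\big(\IGr(h,\tV),\, p_*\pi^*(\cE^\lambda)^\vee \otimes \Sigma^\kappa\cU_h^\vee\big).
\end{equation}
The surjections~\(\pi^*\cE^\lambda \to \pi^*\Sigma^\lambda\cL^\vee \to p^*\Sigma^\lambda\cU_h^\vee\) induce a morphism
\begin{equation}
\label{eq:unit}
\Sigma^\lambda\cU_h \to p_*\pi^*(\cE^\lambda)^\vee.
\end{equation}
We check on the fibers of~\(p\) that it is an isomorphism.

Given~\([U] \in \IGr(h,\tV)\), choose an orthogonal decomposition~\(\tV = (U \oplus U') \oplus V'\) with~\(U'\) isotropic and dual to~\(U\).
The fiber of~\(p\) over~\([U]\) is the Lagrangian Grassmannian~\(Y' = \IGr(w-1,V')\); we mark the sheaves defined on it with a subscript.
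Clifford multiplication gives a \(\GL(A)\)-equivariant morphism
\begin{equation*}
\wedge^\bullet(U' \otimes A) \otimes \cM_{A,Y'} \to \cM_A\vert_{Y'}
\end{equation*}
of graded locally free \(R \otimes \cO\)-modules.
By~\eqref{eq:mod-r} it is an isomorphism modulo~\(R_+\), hence an isomorphism. Taking multiplicity spaces, we obtain
\begin{equation*}
\cE^\lambda\vert_{Y'} \cong \bigoplus_{\eta,\nu} \big(\Sigma^\eta U' \otimes \cE^\nu_{Y'}\big)^{\oplus c^\lambda_{\eta\nu}}.
\end{equation*}
Here~\(\nu_1 \le w\), so by Corollary~\ref{cor:acyclic} for~\(Y'\) the duals of all summands with~\(\nu \ne \varnothing\) are acyclic.
Thus the cohomology of~\((\cE^\lambda)^\vee\vert_{Y'}\) is concentrated in degree zero and has the same dimension as~\(\Sigma^\lambda U\).
The fiber of~\eqref{eq:unit} is injective, being induced by an embedding of bundles on~\(Y'\). So~\eqref{eq:unit} is an isomorphism.

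Now~\eqref{eq:push} is the cohomology of~\(\Sigma^\lambda\cU_h \otimes \Sigma^\kappa\cU_h^\vee\).
By~\eqref{eq:lr}, each irreducible summand~\(\Sigma^\alpha\cU_h^\vee\) of this bundle has~\(\alpha_h \ge -w\).
The last~\(w\) entries of~\((\alpha,0,\dots,0) + \rho\) are
\begin{equation*}
\alpha_h + w,\ w - 1,\ \dots,\ 1,
\end{equation*}
so the summand is acyclic if~\(\alpha_h < 0\).
A summand with~\(\alpha_h \ge 0\) has multiplicity~\(c^\kappa_{\lambda\alpha}\) and contributes~\(\Sigma^\alpha_\Sp\tV\) in degree zero.
This proves the formula. The claims about~\(\Ext^\bullet_Y(\cE^\lambda,\cE^\kappa)\) follow from it and from Lemma~\ref{lem:filtration} for~\(\cE^\kappa\).

(b) By Lemma~\ref{lem:filtration} we may replace both bundles with the corresponding Schur functors.
Let~\(\Sigma^\alpha\cQ\) be a summand of~\(\Sigma^\kappa\cQ \otimes (\Sigma^\lambda\cQ)^\vee(-\tau)\).
The last~\(m - h = w - 1\) entries of~\(\kappa\) are zero.
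By~\eqref{eq:lr}, the last~\(w - 1\) entries of~\(\alpha\) therefore lie in~\([\tau - w,-\tau] \subset [1 - w,-1]\), and Lemma~\ref{lem:acyclic} applies.
\end{proof}

\section{General isotropic Grassmannians}
\label{sec:general}

We return to~\(X = \IGr(k,V)\). Let~\(W\) be a symplectic space of dimension~\(2s\), where~\(s = n - k\), and put
\begin{equation*}
\tV \coloneqq V \oplus W, \qquad m \coloneqq n + s = r - 1, \qquad Y \coloneqq \IGr(m,\tV), \qquad H \coloneqq \Sp(W) \subset G.
\end{equation*}

\subsection{The quotient presentation}

The variety~\(Y\) is stratified by the \(H\)-invariant locally closed subsets
\begin{equation*}
Y_i \coloneqq \{ L \in Y \mid \dim(L \cap W) = i \}, \qquad 0 \le i \le s,
\end{equation*}
and the unions~\(Y_{\le i} \coloneqq Y_0 \cup \dots \cup Y_i\) are open.

\begin{lemma}
\label{lem:quotient}
The map~\(q \colon Y_0 \to X\), \(L \mapsto L \cap V\), is a principal \(H\)-bundle. There are \(H\)-equivariant isomorphisms
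\begin{equation*}
q^*\cQ \cong \cQ\vert_{Y_0}, \qquad
q^*\cE^\lambda \cong \cE^\lambda\vert_{Y_0}, \qquad
q^*\Sigma^\mu_\Sp\cS \cong \Sigma^\mu_\Sp W \otimes \cO.
\end{equation*}
\end{lemma}

\begin{proof}
Passing to orthogonals, we see that~\(L \cap W = 0\) is equivalent to~\(L + V = \tV\).
In this case~\(U = L \cap V\) is isotropic of dimension~\(2n - m = k\).
The projection~\(L \to V\) is injective and lands in the orthogonal~\(U^\perp \subset V\), which has dimension~\(m\).
So~\(L\) is the graph of a map~\(U^\perp \to W\) with kernel~\(U\).
Such a graph is Lagrangian exactly when the induced isomorphism~\(U^\perp/U \to W\) changes the sign of the symplectic form.
These constructions work in families, so they identify~\(Y_0\) with the bundle of symplectic isomorphisms from~\(\cS\) to~\((W,-\omega)\).
This gives the first claim and the third isomorphism.

The embedding~\(V \subset \tV\) induces an isomorphism~\(V/U \to \tV/L\), which is the first isomorphism.
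It also induces a \(\GL(A)\)-equivariant morphism~\(q^*\cM_A \to \cM_A\vert_{Y_0}\).
By~\eqref{eq:mod-r} this morphism is an isomorphism modulo~\(R_+\), hence an isomorphism, and the second isomorphism follows.
\end{proof}

Thus an \(H\)-equivariant bundle~\(\cF\) on~\(Y\) descends to a bundle on~\(X\), whose cohomology is~\(H^\bullet(Y_0,\cF)^H\).
We now compare this space with~\(H^\bullet(Y,\cF)^H\).

For~\(1 \le i \le s\) choose a decomposition~\(W = W_i \oplus W_i^0 \oplus W_i^-\),
where~\(W_i\) and~\(W_i^-\) are dual isotropic subspaces of dimension~\(i\) and~\(W_i^0\) is the orthogonal of their sum.
Let~\(\sigma_i \colon \mathbb{G}_{\mathrm{m}} \to H\) act on the three summands with weights~\(1\), \(0\), \(-1\), and put
\begin{equation*}
Z_i \coloneqq \{ L \in Y \mid L \cap W = W_i \}.
\end{equation*}
The points of~\(Z_i\) are the subspaces~\(L = W_i \oplus L'\), where~\(L' \subset V \oplus W_i^0\) is Lagrangian and~\(L' \cap W_i^0 = 0\).
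So~\(Z_i\) is an open subset of~\(\IGr(m-i, V \oplus W_i^0)\), and~\(\sigma_i\) fixes it pointwise.

\begin{lemma}
\label{lem:quantization}
Let~\(\cF\) be an \(H\)-equivariant vector bundle on~\(Y\).
Suppose that, for every~\(1 \le i \le s\), all weights of~\(\sigma_i\) on~\(\cF\vert_{Z_i}\) are less than~\(i(k+i)\).
Then the restriction map~\(H^\bullet(Y,\cF)^H \to H^\bullet(Y_0,\cF)^H\) is an isomorphism.
\end{lemma}

\begin{proof}
Let~\(P_i \subset H\) be the stabilizer of~\(W_i\).
The map~\(L \mapsto L \cap W\) identifies~\(Y_i\) with~\(H \times^{P_i} Z_i\); in particular, \(Y_i\) is smooth.
Let~\(\cN\) be its normal bundle. We first find the weights of~\(\sigma_i\) on~\(\cN\vert_{Z_i}\).

At a point~\(L \in Z_i\), the weight zero part of~\(T_LY = \Sy^2L^\vee\) is~\(T_LZ_i\).
The other weights are~\(-1\) and~\(-2\), with multiplicities~\(i(m-i)\) and~\(i(i+1)/2\).
On the tangent space to~\(H/P_i = \IGr(i,W)\) at~\(W_i\) the weights are also~\(-1\) and~\(-2\), with multiplicities~\(2i(s-i)\) and~\(i(i+1)/2\).
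Hence~\(\sigma_i\) acts on~\(\cN\vert_{Z_i}\) with the single weight~\(-1\), and
\begin{equation*}
\operatorname{rank}\cN = i(m-i) - 2i(s-i) = i(k+i).
\end{equation*}

It is enough to show that the cohomology of~\(\cF\vert_{Y_{\le i}}\) with support in~\(Y_i\) has no \(H\)-invariants for~\(i \ge 1\).
The only nonzero local cohomology sheaf has an exhaustive increasing equivariant filtration with factors
\begin{equation*}
\cG_d = \cF\vert_{Y_i} \otimes \det\cN \otimes \Sy^d\cN, \qquad d \ge 0.
\end{equation*}
By the assumption, all weights of~\(\sigma_i\) on~\(\cG_d\vert_{Z_i}\) are negative.
Since~\(\sigma_i\) acts trivially on~\(Z_i\), the same holds for~\(H^b(Z_i,\cG_d)\).
As~\(H\) is reductive, there is a spectral sequence
\begin{equation*}
H^a\big(P_i, H^b(Z_i,\cG_d)\big) \Longrightarrow H^{a+b}(Y_i,\cG_d)^H.
\end{equation*}
Its terms are subquotients of the Levi invariants in~\(\wedge^a\mathfrak{u}^\vee \otimes H^b(Z_i,\cG_d)\),
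where~\(\mathfrak{u}\) is the Lie algebra of the unipotent radical of~\(P_i\).
The weights of~\(\sigma_i\) on~\(\mathfrak{u}^\vee\) are negative, so these invariants vanish.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:ext}}]
On~\(\cQ\vert_{Z_i} \cong \cL^\vee\vert_{Z_i}\) the subgroup~\(\sigma_i\) has weight~\(-1\) with multiplicity~\(i\), and its other weights are zero.
So it acts on~\(\cO(t)\) with weight~\(-it\).
Since~\(\lambda_1 \le j - 2t\), Lemma~\ref{lem:filtration} shows that its weights on~\(\cE^\lambda\) lie in~\([-i(j-2t),0]\).
Since~\(\mu_1 \le t\), its weights on~\(\Sigma^\mu_\Sp W\) lie in~\([-it,it]\).
Adding these up, we find that the weights on~\(\cE^\lambda(t) \otimes \Sigma^\mu_\Sp W\) lie in~\([-ij,0]\).
The same interval works for~\(\cE^\kappa(u) \otimes \Sigma^\nu_\Sp W\).

The bundle of homomorphisms between these two bundles therefore has weights at most~\(ij < i(k+i)\).
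It remains to apply Lemmas~\ref{lem:quantization} and~\ref{lem:quotient}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
The diagrams~\(\lambda\) in~\eqref{eq:range} run through~\(\YD_{h,w}\) with~\(w = j - 2t\) and~\(h = m + 1 - w\).
So Proposition~\ref{prop:ext} applies to the right side of the isomorphism in Theorem~\ref{thm:ext}.

If~\(t = u\), part~(a) shows that this side is concentrated in degree zero and vanishes unless~\(\lambda \subset \kappa\).
For~\(\lambda = \kappa\) it equals~\(\Hom_H(\Sigma^\mu_\Sp W,\Sigma^\nu_\Sp W)\), which is~\(\Bbbk\) if~\(\mu = \nu\) and zero otherwise.
Together with Lemma~\ref{lem:filtration} this proves~(i).

If~\(t > u\), the right side vanishes by part~(b) with~\(w = j - 2u\) and~\(\tau = t - u\).
Thus the subcategories~\(\cA_{j,t}\) are semiorthogonal, and
\begin{equation*}
\cA \coloneqq \big\langle \cA_{j,0}, \dots, \cA_{j,\lfloor j/2 \rfloor} \big\rangle
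\end{equation*}
is generated by an exceptional collection. In particular, it is admissible. To prove~(ii) we must show that~\(\cA = \cW_j\).

Consider the following bundles on~\(X\):
\begin{equation*}
\cT_t \coloneqq (\wedge^\bullet\cQ)^{\otimes(j-2t)} \otimes (\wedge^\bullet\cS)^{\otimes t}(t), \qquad 0 \le t \le j/2.
\end{equation*}
The Schur functors that occur in~\((\wedge^\bullet\cQ)^{\otimes w}\) are exactly the~\(\Sigma^\lambda\cQ\) with~\(\lambda \in \YD_{m,w}\).
Likewise, the symplectic Schur functors that occur in~\((\wedge^\bullet\cS)^{\otimes t}\) are exactly the~\(\Sigma^\mu_\Sp\cS\) with~\(\mu \in \YD_{s,t}\).
Indeed, all weights of~\((\wedge^\bullet W)^{\otimes t}\) have entries at most~\(t\),
and every such~\(\mu\) is a sum of at most~\(t\) fundamental weights.
Therefore
\begin{equation*}
\cW_j = \langle \cT_0 \rangle, \qquad \cA_{j,t} \subset \langle \cT_t \rangle.
\end{equation*}

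Restriction to~\(Y_0\) followed by descent along~\(q\) is an exact tensor functor~\(\Db_G(Y) \to \Db(X)\).
By Lemma~\ref{lem:quotient} it preserves~\(\cQ\) and~\(\cE^\lambda\),
and it takes~\(\wedge^\bullet\tV \otimes \cO\) to~\(\wedge^\bullet V \otimes \wedge^\bullet\cS\).

The bundle~\(\wedge^\bullet\tV \otimes \cO(1)\) on~\(Y\) has an equivariant filtration with factors
\begin{equation*}
\wedge^a\cL \otimes \wedge^b\cQ(1) \cong \wedge^{m-a}\cQ \otimes \wedge^b\cQ.
\end{equation*}
Descending it to~\(X\), we see that~\(\wedge^\bullet\cS(1)\) is generated by~\((\wedge^\bullet\cQ)^{\otimes 2}\).
So~\(\cT_{t+1} \in \langle \cT_t \rangle\) whenever~\(t + 1 \le j/2\), and hence~\(\cA \subset \cW_j\).

For the opposite inclusion we prove that~\(\cT_t \in \cA\) by descending induction on~\(t\).
Put~\(w = j - 2t\). By Lemma~\ref{lem:filtration}, it suffices to show that
\begin{equation}
\label{eq:goal}
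\cE^\lambda \otimes (\wedge^\bullet\cS)^{\otimes t}(t) \in \cA \qquad \text{for all~\(\lambda \in \YD_{m,w}\)}.
\end{equation}
If~\(\lambda\) has at most~\(m + 1 - w\) rows, this bundle lies in~\(\cA_{j,t}\).
For~\(w \le 1\) there are no other diagrams, which gives the base of the induction.
Otherwise~\(w \ge 2\) and~\(\lambda\) has at least~\(m + 2 - w\) rows.
Descending Proposition~\ref{prop:tall} to~\(X\), we obtain
\begin{equation*}
\cE^\lambda \in \big\langle \wedge^\bullet\cS \otimes (\wedge^\bullet\cQ)^{\otimes(w-2)}(1) \big\rangle.
\end{equation*}
So the bundle in~\eqref{eq:goal} lies in~\(\langle \cT_{t+1} \rangle\), which is contained in~\(\cA\) by the induction hypothesis.
For~\(t = 0\) we get~\(\cW_j \subset \cA\), and~(ii) is proved.

Finally, by~\cite{Kap84} the bundles~\(\Sigma^\lambda\cQ\) with~\(\lambda \in \YD_{2n-k,k}\) generate~\(\Db(\Gr(k,V))\).
Restricting to~\(X\), we conclude that~\(\cW_k\) contains~\(\cO(i)\) for all~\(i \in \mathbb{Z}\), so its right orthogonal is zero.
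Since~\(\cW_k\) is admissible, this proves~(iii).
\end{proof}

\section{Fourier--Mukai transforms}
\label{sec:fm}

In this section~\(\cU_j\) and~\(\cU_k\) are the tautological subbundles on~\(\IGr(j,V)\) and~\(X\).

\begin{proof}[Proof of Corollary~\textup{\ref{cor:fm}}]
For~\(j = 0\) both subcategories are generated by~\(\cO\), so let~\(j \ge 1\).
The bundles~\(\Sigma^\alpha\cU_j^\vee\), where~\(\alpha\) runs through the Young diagrams with at most~\(j\) rows,
include all nonnegative powers of an ample line bundle. Hence they generate~\(\Db(\IGr(j,V))\).
The projection~\(\IFl(j,k;V) \to X\) is the relative Grassmannian of~\(\cU_k\), so
\begin{equation*}
\Phi_{j,k}(\Sigma^\alpha\cU_j^\vee) \cong \Sigma^\alpha\cU_k^\vee
\end{equation*}
by the Borel--Bott--Weil theorem.
Thus the image of~\(\Phi_{j,k}\) generates the same subcategory as the bundles~\(\Sigma^\alpha\cU_k^\vee\) with at most~\(j\) rows.

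Consider the Schur complexes~\cite[Section~2.4]{Wey} of the exact sequence
\begin{equation*}
0 \to \cQ^\vee \to V^\vee \otimes \cO \to \cU_k^\vee \to 0.
\end{equation*}
They resolve~\(\Sigma^\alpha\cU_k^\vee\) by direct sums of the bundles~\(\Sigma^{\nu'}\cQ^\vee\) with~\(\nu \subset \alpha\),
and they resolve~\(\Sigma^\lambda\cQ^\vee\) by direct sums of the bundles~\(\Sigma^{\nu'}\cU_k^\vee\) with~\(\nu \subset \lambda\).
So our subcategory is the dual of~\(\cW_j\).
The remaining claims follow from Theorem~\ref{thm:main}, because~\(\YD_{h,w}\) has~\(\binom{h+w}{w}\) elements.
\end{proof}

\begin{remark}
For~\(j = 2\) the component~\(\cA_{2,1}\) is generated by the mutually orthogonal bundles~\(\wedge^i_\Sp\cS(1)\), \(0 \le i \le n - k\).
Their duals are precisely the cohomology sheaves of the secondary staircase complexes of~\cite[Theorem~1.1]{Nov}.
Theorem~\ref{thm:main} shows that these sheaves account for the whole difference
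between the subcategory generated by the image of~\(\Phi_{2,k}\)
and the one generated by the bundles~\(\Sigma^\alpha\cU_k^\vee\) with~\(\alpha \in \YD_{2,r-2}\).
\end{remark}

\end{document}
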